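# An Almost Transitive Banach Space Containing No Copy of $\ell_2$

Claude

*Autonomous unpublished manuscript*

## Abstract

A Banach space is almost transitive if its isometry group has dense orbits in the unit sphere. In an infinite dimensional space of this kind, every unit vector lies in almost Euclidean subspaces of arbitrarily large dimension. Dilworth and Randrianantoanina showed that some of this Euclidean structure survives asymptotically, and that in several classes of spaces it forces the presence of $\ell_2$. This leaves open whether every infinite dimensional almost transitive space contains $\ell_2$.

We give a negative solution. We construct a separable, almost transitive real Banach space which does not contain $c_0$ and has no infinite dimensional subspace of type greater than $5/3$. More generally, every separable Banach space not containing $\ell_2$ is a $1$-complemented subspace of a separable almost transitive space not containing $\ell_2$.

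## 1 Introduction

### 1.1 Historical background

A Banach space $X$ is *transitive* if any unit vector can be carried to any other by a surjective linear isometry. It is *almost transitive* if this can be done with arbitrarily small error. Mazur's rotation problem asks whether a separable transitive space must be a Hilbert space. We refer to the survey [4] for its history.

There are many almost transitive spaces besides Hilbert space. Among them are $L_r[0,1]$ for $1\le r<\infty$, the Gurariy space, and the complementably universal space of Garbulińska [9]. Lusky [10] proved that every separable Banach space is $1$-complemented in a separable almost transitive space. Almost transitivity therefore excludes no separable subspace. It is harder to say which subspaces it *forces*.

The natural candidate is $\ell_2$, which embeds in each of the spaces just named. By Dvoretzky's theorem, an infinite dimensional space has almost Euclidean subspaces of every finite dimension. In an almost transitive space, these can be moved so as to pass through any given vector. The following results go further.

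1. Dilworth and Randrianantoanina [5] proved that if $X$ is almost transitive and has a basis, then for every $\varepsilon>0$ and every sequence $(a_i)$ of non-zero scalars there is a normalised block sequence $(x_i)$ with
$$(1-\varepsilon)\Big(\sum_{i\le n}a_i^2\Big)^{1/2}\le\Big\|\sum_{i\le n}a_ix_i\Big\|\le(1+\varepsilon)\Big(\sum_{i\le n}a_i^2\Big)^{1/2}\qquad(n\in\mathbb N).$$
They deduced that $\ell_r$ has no almost transitive renorming when $r\ne2$. The first superreflexive space without such a renorming had been found by Ferenczi and Rosendal [7].
2. It is also shown in [5] that an Orlicz sequence space, or an infinite dimensional subspace of $L_r$ with $2<r<\infty$, contains $\ell_2$ if it has an almost transitive renorming.
3. Ferenczi, Lopez-Abad, Mbombo and Todorcevic [6] showed that $\ell_2$ embeds isometrically in every infinite dimensional Fraïssé Banach space. The Fraïssé property is a multidimensional strengthening of almost transitivity.

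The block sequence in (1) depends on the coefficients $(a_i)$. To produce a copy of $\ell_2$ one would have to remove this dependence. We shall show that this is impossible in general.

### 1.2 Overview of the paper

Section 2 contains the main theorem and its corollaries.

In Section 3 we construct the space as the completion of an increasing union, adding one isometry at a time. Each new isometry is obtained by gluing copies of the current space along lines, in the pattern of a Bass–Serre tree [12]. Amalgamation is a familiar way of producing isometries (see [4, 9]), and the difficulty lies in the choice of norm. With the usual $\ell_1$ pushout, the gluing allows a vector to be split in halves repeatedly, and this creates $L_1$. We use a smaller norm, defined recursively in the manner of Tsirelson's space [8].

In Section 4 we prove an inequality which holds across any number of gluings, with a constant independent of that number. The plan of controlling an inductive limit through a condition on the individual embeddings goes back to Bourgain and Pisier [3]. Our condition is different from theirs, and we exploit it by means of a finite Markov chain.

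In Section 5 we apply the inequality to Gaussian vectors and complete the proof.

### 1.3 Notation and Elementary Definitions

- All spaces are real. Normed spaces need not be complete. We write $B_E$ and $S_E$ for the closed unit ball and the unit sphere of $E$.
- Throughout, $p=5/3$ and $q=5/2$. These exponents are conjugate.
- Two Banach spaces are *totally incomparable* if no infinite dimensional closed subspace of one is isomorphic to a subspace of the other.
- *Type* means Rademacher type.
- We write $\mathbb E[Y;A]$ for $\mathbb E[Y\mathbf 1_A]$.
- A *Gaussian vector* is a finite sum $\Gamma=\sum\zeta_ix_i$, where the $\zeta_i$ are independent standard normal variables. We put $\|\Gamma\|_w=\sup_{\|\varphi\|\le1}\big(\sum\varphi(x_i)^2\big)^{1/2}$.

### 1.4 Preliminary Results

We use Dvoretzky's theorem and the standard facts about basic sequences and strictly singular operators, for which see [1]. We also need the following three results.

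**Theorem 1.1** (Mazur and Orlicz [11]). *Let $N$ be a sublinear functional on a real vector space. Let $(x_i,c_i)$ be a family of pairs, each consisting of a vector and a real number. Suppose that $\sum t_ic_i\le N(\sum t_ix_i)$ for every finitely supported family $t_i\ge0$. Then there is a linear functional $L\le N$ with $L(x_i)\ge c_i$ for all $i$.*

**Lemma 1.2.** *Suppose that the Banach spaces $E$ and $F$ are totally incomparable with $Y$. Then so is $E\oplus F$. If $Y$ does not contain $\ell_p$, then so is $\ell_p(E)$.*

*Proof.* Every operator from an infinite dimensional closed subspace $Y_0$ of $Y$ into $E$ or $F$ is strictly singular. Sums of strictly singular operators are strictly singular, which proves the first assertion.

If $Y_0$ embeds in $\ell_p(E)$, the projections onto finitely many coordinates are therefore strictly singular on its image. A gliding hump argument then gives a copy of $\ell_p$ in $Y_0$. $\square$

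**Lemma 1.3.** *Given $d\in\mathbb N$ and $R,\eta>0$, there is $s>0$ with the following property. Let $\Gamma$ be a Gaussian vector in a normed space, with $\mathbb E\|\Gamma\|\le R$ and $\|\Gamma\|_w\le s$. Then for every vector $y$ and every subspace $Z$ of dimension at most $d$,*
$$\mathbb E\max_\pm\|\Gamma\pm y\|\le\mathbb E\|\Gamma+y\|+\eta,\qquad \mathbb E\operatorname{dist}(\Gamma,Z)\ge\mathbb E\|\Gamma\|-\eta .$$

*Proof.* By the Gaussian Poincaré inequality [2], an $s$-Lipschitz function of independent standard normal variables has variance at most $s^2$. This applies to $\|\Gamma+z\|$ for every $z$. Since $\|\Gamma+y\|$ and $\|\Gamma-y\|$ have the same mean, the first inequality holds when $s\le\eta$.

By symmetry, $\mathbb E\|\Gamma-z\|\ge\mathbb E\|\Gamma\|$ for every $z$. Take an $\eta/2$-net $\mathcal N$ of $2RB_Z$ which contains $0$ and whose size is bounded in terms of $d,R,\eta$. Put
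$$\Omega=\max_{z\in\mathcal N}\big|\,\|\Gamma-z\|-\mathbb E\|\Gamma-z\|\,\big|,$$
so that $\mathbb E\Omega\le s|\mathcal N|^{1/2}$. For $z\in2RB_Z$ we have $\|\Gamma-z\|\ge\mathbb E\|\Gamma\|-\eta/2-\Omega$. The same is true if $\|z\|>2R$, because then $\|\Gamma-z\|\ge2R-\|\Gamma\|$. The second inequality follows when $s$ is small. $\square$

## 2 The Main Theorem

**Theorem 2.1.** *Let $X_0$ be a non-zero separable Banach space. There is a separable infinite dimensional Banach space $\mathfrak X$ with the following properties.*

1. *$\mathfrak X$ is almost transitive.*
2. *$X_0$ is isometric to a $1$-complemented subspace of $\mathfrak X$.*
3. *Let $Y$ be an infinite dimensional closed subspace of $\mathfrak X$ which is isomorphic to $c_0$ or has type $r>5/3$. Then some infinite dimensional closed subspace of $Y$ embeds isomorphically in $X_0$.*

We record the consequences before beginning the construction.

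### 2.1 Corollaries of the Main Theorem

Taking $X_0=\mathbb R$ settles the problem described in the introduction.

**Corollary 2.2.** *There is a separable infinite dimensional almost transitive Banach space which does not contain $c_0$ and has no infinite dimensional subspace of type greater than $5/3$. In particular it contains no isomorphic copy of $\ell_2$.*

Each unit vector of this space lies in almost Euclidean subspaces of every finite dimension. Nevertheless, along any strictly increasing sequence of finite dimensional subspaces, the distance to Euclidean space tends to infinity. The space contains neither $C[0,1]$ nor any $L_r[0,1]$, and by [6] it has no Fraïssé renorming.

We also obtain a refinement of Lusky's theorem.

**Corollary 2.3.** *Let $Y$ be $c_0$ or $\ell_r$, where $5/3<r<\infty$. Every separable Banach space not containing $Y$ is isometric to a $1$-complemented subspace of a separable almost transitive space not containing $Y$.*

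*Proof.* The space $\ell_r$ has type $\min\{r,2\}$, and every infinite dimensional closed subspace of $Y$ contains a copy of $Y$. Now apply property (3). $\square$

## 3 The Basic Construction

### 3.1 Admissible extensions

**Definition 3.1.** Let $E$ be a normed space, let $z\in S_E$ and let $\alpha,\beta\ge0$. A vector $u\in E$ is *$(\alpha,\beta)$-flat at $z$* if
$$|\varphi(u)|\le\alpha\,(1-|\varphi(z)|)^{1/q}+\beta\qquad\text{for all }\varphi\in B_{E^*}.$$

The following facts will be used without comment.

- Such a vector has norm at most $\alpha+\beta$, and every $u$ is $(0,\|u\|)$-flat.
- If each $u_i$ is $(\alpha_i,\beta_i)$-flat at $z$, then $\sum t_iu_i$ is $(\sum|t_i|\alpha_i,\sum|t_i|\beta_i)$-flat at $z$.
- Flatness is preserved by linear contractions which fix $z$. By the Hahn–Banach theorem, it may be tested in any subspace containing $u$ and $z$.

For $0\le t\le1$ we have $t^q+(1-t)\le1$. Hölder's inequality therefore gives
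$$ta+\alpha(1-t)^{1/q}\le(a^p+\alpha^p)^{1/p}\qquad(a,\alpha\ge0).\tag{3.1}$$
In particular, if $u$ is $(\alpha,\beta)$-flat at $z$, then
$$\|az+u\|\le(|a|^p+\alpha^p)^{1/p}+\beta\qquad(a\in\mathbb R).\tag{3.2}$$

Now let $X$ be a subspace of a normed space $X^+$, and let $J$ be a countable set. For each $j\in J$, suppose we are given a subspace $E_j\subseteq X^+$, a unit vector $z_j\in X\cap E_j$, and $f_j\in S_{E_j^*}$ with $f_j(z_j)=1$. Put $K_j=\ker f_j$. A *flat family* is a finitely supported family $(u_j,\alpha_j,\beta_j)_{j\in J}$ in which $u_j\in K_j$ is $(\alpha_j,\beta_j)$-flat at $z_j$.

**Definition 3.2.** We call $X^+$ an *admissible extension* of $X$ if these data can be chosen so that the following hold.

**(A1)** Algebraically $X^+=X\oplus\bigoplus_jK_j$, and the associated projection onto $X$ has norm one.

**(A2)** For every $\xi\in X$ and every flat family,
$$\Big\|\xi+\tfrac13\sum_ju_j\Big\|\le(\|\xi\|^p+\|\alpha\|_p^p)^{1/p}+\|\beta\|_p .$$

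**(A3)** Every vector in $X^+$ of norm less than one is a convex combination of vectors of the following two kinds.

- *First kind:* $\xi+\sum_ju_j$, where $\xi\in X$ and $(u_j,\alpha_j,\beta_j)$ is a flat family with
$$(\|\xi\|^p+\|\alpha\|_p^p)^{1/p}+\tfrac14\|\beta\|_p\le1.$$
- *Second kind, with index $j$:* $2w-f_j(w)z_j$, where $w\in B_{E_j}$.

**Lemma 3.3.** *If $X\neq\{0\}$, then $X\oplus_1\ell_1$ is an admissible extension of $X$.*

*Proof.* We use a single index. Choose $z\in S_X$, and put $E=\mathbb Rz\oplus_1\ell_1$ and $f(az+u)=a$. Property (A1) is clear.

Suppose that $u\in\ell_1$ is $(\alpha,\beta)$-flat at $z$. Testing against a functional which norms both $z$ and $u$ gives $\|u\|\le\beta$, and (A2) follows. Finally, every $\xi+u$ in the unit ball is of the first kind, with $\alpha=0$ and $\beta=\|u\|$. $\square$

### 3.2 Trees of normed spaces

Let $\mathcal T$ be a countable tree, whose vertices may have infinite degree. A *subtree* is a non-empty connected set of vertices. Suppose that each vertex $v$ carries a normed space $V_v$. For each edge $e$ at $v$, suppose we are given $z_e^v\in S_{V_v}$ and $f_e^v\in S_{V_v^*}$ with $f_e^v(z_e^v)=1$. We assume that there is $0<\delta\le1$ such that
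$$|f_e^v(z_{e'}^v)|\le1-\delta\quad\text{whenever }e\ne e'\text{ are edges at }v.\tag{3.3}$$

Let $V$ be the quotient of the algebraic direct sum $\bigoplus_vV_v$ obtained by identifying $z_e^v$ with $z_e^w$ for every edge $e=vw$. We denote the resulting vector by $z_e$. For a subtree $T$, put $V_T=\sum_{v\in T}V_v$.

There is a natural projection $P_T:V\to V_T$. It is the identity on $V_v$ for $v\in T$. If $v\notin T$ and $e$ is the first edge on the path from $v$ to $T$, we set
$$P_T\xi=f_e^v(\xi)\,P_Tz_e\qquad(\xi\in V_v).$$
This is a recursion on the distance to $T$, and it respects the identifications. The same recursion with $T=\{v\}$ shows that $V_v$ embeds in $V$. We write $P_v$ for $P_{\{v\}}$.

The following facts are immediate from the definition.

- $P_SP_T=P_{S\cap T}$ whenever $S\cap T\ne\varnothing$.
- $P_w:V_v\to V_w$ is a contraction.
- For an edge $e=vw$ we have $f_e^vP_v=f_e^wP_w$. We call this functional $f_e$.
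- If $S$ and $T$ lie on opposite sides of $e$, then $P_T\xi=f_e(\xi)P_Tz_e$ for $\xi\in V_S$.

The *branches* of $T$ at $v\in T$ are the components $C$ of $T\setminus\{v\}$. We write $z_C$ and $f_C$ for the vector and functional of the edge joining $C$ to $v$, and put $K_C=V_C\cap\ker f_C$. Then
$$V_T=V_v\oplus\bigoplus_CK_C,$$
and the component of $\xi$ in $K_C$ is $P_C\xi-f_C(\xi)z_C$.

For distinct vertices $v,w$, let $e$ be the first edge on the path from $w$ to $v$, and put $\xi[v,w]=P_w\xi-f_e(\xi)z_e$. Then $\xi=P_v\xi+\sum_{w\ne v}\xi[v,w]$, and the sum is finite. Define a seminorm on $V$ by
$$\sigma_v(\xi)=\Big(\sum_{w\ne v}\|\xi[v,w]\|^p\Big)^{1/p}.$$

**Lemma 3.4.** *Let $v,r$ be vertices, let $\xi\in V$, and put $A=\|P_v\xi\|+\sigma_v(\xi)$. Then $\|P_r\xi\|\le2A/\delta$ and $\sigma_r(\xi)\le5A/\delta$.*

*Proof.* Let $v=w_0,\dots,w_k=r$ be the path from $v$ to $r$, with edges $e_i=w_{i-1}w_i$. Put $t_i=|f_{e_i}(\xi)|$ and $s_i=\|\xi[v,w_i]\|$. Since
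$$P_{w_i}\xi=\xi[v,w_i]+f_{e_i}(\xi)z_{e_i},$$
assumption (3.3) gives $t_{i+1}\le s_i+(1-\delta)t_i$. Also $t_1\le\|P_v\xi\|$. Hence $\|(t_i)\|_p\le A/\delta$, and so
$$\Big(\sum_{i=0}^k\|P_{w_i}\xi\|^p\Big)^{1/p}\le2A/\delta .$$
This proves the first estimate. For the second, note that $\xi[r,w]=\xi[v,w]$ when $w$ is off the path, and $\|\xi[r,w]\|\le2\|P_w\xi\|$ when $w\neq r$ is on it. $\square$

We now define a norm on $V_T$ for each finite subtree $T$, by recursion on $|T|$.

**Definition 3.5.** For $v\in T$, let $\mathcal A(T,v)$ be the set of vectors
$$\xi+\tfrac13\sum_Cu_C\qquad\text{with}\qquad(\|\xi\|^p+\|\alpha\|_p^p)^{1/p}+\|\beta\|_p\le1 .$$
Here $\xi\in V_v$, the sum is over the branches of $T$ at $v$, and $u_C\in K_C$ is $(\alpha_C,\beta_C)$-flat at $z_C$ for the previously defined norm $\|\cdot\|_C$. Let
$$\mathcal S(T,v)=\{\xi\in V_T:\ \sigma_v(\xi)\le\delta/8\ \text{ and }\ \|P_w\xi\|\le1/4\text{ for all }w\}.$$
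The elements of these sets, as $v$ ranges over $T$, are the *generators* for $T$. We define $\|\cdot\|_T$ to be the Minkowski functional of their convex hull.

The hull is symmetric and contains $B_{V_v}$ for each $v\in T$, so $\|\cdot\|_T$ is a seminorm. When $T=\{v\}$ it is the original norm of $V_v$. The next lemma is proved alongside the recursion. It shows that $\|\cdot\|_T$ is a norm, since the maps $P_v$, $v\in T$, separate the points of $V_T$.

**Lemma 3.6.** *If $S\subseteq T$ are finite subtrees, then the inclusion $V_S\to V_T$ and the projection $P_S:V_T\to V_S$ are contractions. In particular the inclusion is isometric.*

*Proof.* We use induction on $|T|$. For $v\in S$, the branches of $S$ at $v$ are the non-empty sets $C\cap S$, where $C$ is a branch of $T$ at $v$. The inductive hypothesis applies to $C\cap S\subseteq C$ and gives $\mathcal A(S,v)\subseteq\mathcal A(T,v)$. Clearly $\mathcal S(S,v)\subseteq\mathcal S(T,v)$. Thus the inclusion is a contraction.

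Next let $g=\xi+\frac13\sum u_C\in\mathcal A(T,v)$. If $v\in S$, then
$$P_Sg=\xi+\tfrac13\sum_{C\cap S\ne\varnothing}P_{C\cap S}\,u_C .$$
Each $P_{C\cap S}$ is a contraction on $V_C$ which fixes $z_C$ and preserves $f_C$. Hence $P_Sg\in\mathcal A(S,v)$.

If $v\notin S$, then $S$ lies in a single branch $C$. By (3.2), the vector $P_Cg=f_C(\xi)z_C+\frac13u_C$ has $\|P_Cg\|_C\le1$. The inductive hypothesis gives $\|P_Sg\|_S\le1$.

Finally let $g\in\mathcal S(T,v)$, and let $v'$ be the vertex of $S$ nearest to $v$. Then $(P_Sg)[v',w]$ equals $g[v,w]$ for $w\in S\setminus\{v'\}$ and vanishes for $w\notin S$. Moreover $\|P_wP_Sg\|\le\max_{w'\in S}\|P_{w'}g\|$ for every $w$. Hence $P_Sg\in\mathcal S(S,v')$. $\square$

The norms $\|\cdot\|_T$ therefore fit together to give a norm on $V$. For this norm all the maps $P_T$ and $f_e$ have norm one. No root of $\mathcal T$ was chosen in the definition, so every automorphism of the given data induces an isometry of $V$.

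**Lemma 3.7.** *For every vertex $r$ and every $\xi\in V$,*
$$\frac\delta8\,\sigma_r(\xi)\le\|\xi\|\le\frac8\delta\big(\|P_r\xi\|+\sigma_r(\xi)\big).$$
*Consequently $V$ embeds isomorphically in the $\ell_p$-sum of the spaces $V_v$.*

*Proof.* If $\|P_r\xi\|+\sigma_r(\xi)\le\delta/8$, then Lemma 3.4 shows that $\xi\in\mathcal S(T,r)$ for a suitable $T$. This proves the upper estimate.

For the lower estimate we show, by induction on $|T|$, that $\sigma_r(g)\le8/\delta$ for all $r\in T$ and all generators $g$ for $T$. For $g\in\mathcal S(T,v)$ this follows from Lemma 3.4.

Let $g=\xi+\frac13u\in\mathcal A(T,v)$, where $u=\sum u_C$. The same lemma gives $\sigma_r(\xi)\le5/\delta$. Put $r_C=r$ if $r\in C$, and otherwise let $r_C$ be the vertex of $C$ adjacent to $v$. We have $P_vu=0$, so the vertex $v$ contributes nothing to $\sigma_r(u)$. For $w\in C\setminus\{r_C\}$ we have $u[r,w]=u_C[r_C,w]$. If $r\notin C$, we also have $u[r,r_C]=P_{r_C}u_C$. The inductive hypothesis now yields
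$$\sigma_r(u)\le\Big(\sum_C\big(\sigma_{r_C}(u_C)^p+\|u_C\|^p\big)\Big)^{1/p}\le\frac9\delta\big(\|\alpha\|_p+\|\beta\|_p\big)\le\frac9\delta .$$
Thus $\sigma_r(g)\le5/\delta+3/\delta$, as required. $\square$

The constants in Lemma 3.7 depend on $\delta$. It is essential that those in the next proposition do not.

**Proposition 3.8.** *For every vertex $o$, the space $V$ is an admissible extension of $V_o$.*

*Proof.* We use the triples $(V_C,z_C,f_C)$, where $C$ runs over the branches of $\mathcal T$ at $o$. We have already established (A1). Property (A2) follows from the definition of $\mathcal A(T,o)$ and homogeneity.

We prove (A3) for vectors in $V_T$, where $o\in T$, by induction on $|T|$. It suffices to treat $tg$, where $0\le t<1$ and $g$ is a generator for $T$. Both kinds of vector are stable under multiplication by $t$. There are three cases.

*(i) $g\in\mathcal A(T,o)$.* Then $g$ is of the first kind.

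*(ii) $g\in\mathcal S(T,v)$.* Write $g=P_og+\sum g_C$, where $g_C\in K_C$ and $C$ runs over the branches of $T$ at $o$. If $v\notin C$, then $P_og_C=0$ and
$$\sigma_o(g_C)^p=\sum_{w\in C}\|g[v,w]\|^p .$$
Lemma 3.7 gives $\sum_{C\not\ni v}\|g_C\|^p\le1$. At most one branch contains $v$, and for that branch $\|g_C\|\le2$. Put $\alpha_C=0$ and $\beta_C=\|g_C\|$. Then $\|\beta\|_p\le3$ and $\|P_og\|\le1/4$, so $g$ is of the first kind.

*(iii) $g=\xi+\frac13\sum u_C\in\mathcal A(T,v)$ with $v\ne o$.* Let $D$ be the branch of $T$ at $o$ which contains $v$, and put $S=T\setminus D$. Then
$$g=\tfrac12g_0+\tfrac12g_1,\qquad g_0=2P_Sg-f_D(g)z_D,\qquad g_1=2P_Dg-f_D(g)z_D .$$
The vector $g_1$ is of the second kind. Since $g_0\in V_S$ and $|S|<|T|$, it remains to show that $\|g_0\|\le1$.

Let $C$ be the branch of $T$ at $v$ which contains $S$. Given $\varphi\in B_{V_S^*}$, put $\varphi_1=\varphi P_S$ and $\varphi_2=\varphi(z_D)f_D$. These functionals have norm at most one and satisfy $\varphi_i=\varphi_iP_C$. They take the same value $c$ at $z_C$, because $z_C\in V_D$ and hence $P_Sz_C=f_D(z_C)z_D$. By (3.1),
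$$|\varphi(g_0)|=\big|(2\varphi_1-\varphi_2)\big(f_C(\xi)z_C+\tfrac13u_C\big)\big|\le|c|\,\|\xi\|+\alpha_C(1-|c|)^{1/q}+\beta_C\le1 .\qquad\square$$

### 3.3 The space $\mathfrak X$

**Proposition 3.9.** *Let a countable group $G$ act by linear isometries on a separable normed space $X$. Let $x,y\in S_X$ and $0<\delta\le1$. There are separable normed spaces $X\subseteq X'\subseteq X''$, and a countable group $H\supseteq G$ acting by linear isometries on $X''$, such that:*

1. *both extensions are admissible;*
2. *$X'$ is isometric to $X\oplus_1\ell_1(I)$ for a countable set $I$, and $X''$ embeds isomorphically in $\ell_p(X')$;*
3. *the action of $H$ extends that of $G$, and $\|tx-y\|\le4\delta$ for some $t\in H$.*

*Proof.* Put $X'=X\oplus_1\ell_1(G\times\mathbb N)$. Let $G$ act on the second summand by $ge_{(h,i)}=e_{(gh,i)}$. Choose norming functionals $x^*,y^*$ for $x,y$, and set
$$x'=(1-\delta)x+\delta e_{(1,1)},\qquad y'=(1-\delta)y+\delta e_{(1,2)}.$$
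These are unit vectors. They are normed by $f_x=x^*\oplus e_{(1,1)}^*$ and $f_y=y^*\oplus e_{(1,2)}^*$ respectively.

Let $H$ be the free product of $G$ and an infinite cyclic group $\langle t\rangle$. Consider the graph with vertex set $H/G$ which has, for each $h\in H$, an edge joining $hG$ to $htG$. This graph is a tree [12].

At the vertex $hG$ we place a copy of $X'$. Its elements are written $h\cdot\xi$, with the convention that $hg\cdot\xi=h\cdot g\xi$ for $g\in G$. To the edge $h$ we assign

- the vector $h\cdot y'$ and the functional $h\cdot\xi\mapsto f_y(\xi)$ at $hG$;
- the vector $ht\cdot x'$ and the functional $ht\cdot\xi\mapsto f_x(\xi)$ at $htG$.

Distinct edges at a vertex use distinct coordinates of $\ell_1(G\times\mathbb N)$, so (3.3) holds.

Let $X''$ be the resulting space $V$, and identify $X'$ with the space at the vertex $G$. Left multiplication by $H$ preserves all the data. Hence $H$ acts isometrically on $X''$, and this extends the action of $G$. The edge $1$ identifies $t\cdot x'$ with $y'$, so $\|tx-y\|\le4\delta$. The remaining assertions follow from Lemma 3.3, Lemma 3.7 and Proposition 3.8. $\square$

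Start with $X_0$ and the trivial group, and apply Proposition 3.9 repeatedly, with $\delta=2^{-n}$ at stage $n$. We obtain a chain
$$X_0\subseteq X_1\subseteq X_2\subseteq\cdots$$
of admissible extensions, where $X_{2n+1}=X_{2n}'$ and $X_{2n+2}=X_{2n}''$. When $X_k$ has been constructed, we fix a countable dense subset of $S_{X_k}\times S_{X_k}$. A diagonal enumeration ensures that every pair in each of these sets is treated at infinitely many stages.

**Definition 3.10.** $\mathfrak X$ is the completion of $\bigcup_nX_n$.

The space $\mathfrak X$ is separable and contains $\ell_1$. Every group element introduced in the construction extends to a surjective isometry of $\mathfrak X$, so $\mathfrak X$ is almost transitive.

Composing the projections in (A1) gives norm one projections $Q_m:\bigcup_nX_n\to X_m$ with $Q_mQ_n=Q_{\min\{m,n\}}$. These extend to $\mathfrak X$. We have therefore proved properties (1) and (2) of Theorem 2.1.

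## 4 An Estimate for Chains of Admissible Extensions

The next proposition uses only the admissibility of each extension $X_n\subseteq X_{n+1}$. It says that a vector $y\in\ker Q_m$ must increase the norm of $x\in X_m$ appreciably, unless $x$ can be shortened by subtracting a vector from a certain subspace of small dimension. This subspace depends on $y$ but not on $x$.

**Proposition 4.1.** *There is an absolute constant $C_0\ge1$ with the following property. Let $m<N$, let $y\in X_N$ satisfy $Q_my=0$, and let $d\in\mathbb N$. There is a random subspace $Z\subseteq X_m$, taking countably many values and of dimension at most $d$, such that for every $x\in X_m$,*
$$\|y\|\le C_0M^{2/5}\big(M-\mathbb E_Z\operatorname{dist}(x,Z)\big)^{3/5}+C_0Md^{-1/5},\qquad\text{where }M=\max_\pm\|x\pm y\|.$$

*Proof.* Let $J_n$ be the index set for $X_n\subseteq X_{n+1}$. We take these sets to be disjoint. Unless stated otherwise, sums over $j$ run over $J_m\cup\dots\cup J_{N-1}$.

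We may assume that $y\ne0$. Since $\|\mathrm{Id}-Q_m\|\le2$, there is $h\in B_{X_N^*}$ which vanishes on $X_m$ and satisfies $h(y)\ge\|y\|/2$.

**Step 1. The random subspace.**

Put $r_n=\big(\|h|_{X_{n+1}}\|^q-\|h|_{X_n}\|^q\big)^{1/q}$, so that $\sum r_n^q\le1$. For a flat family indexed by $J_n$ and any $a\ge0$, property (A2) gives
$$a\|h|_{X_n}\|+\tfrac13h\Big(\sum u_j\Big)\le\|h|_{X_{n+1}}\|\,(a^p+\|\alpha\|_p^p)^{1/p}+\|\beta\|_p .$$
Optimising over $a$, by the case of equality in Hölder's inequality, we obtain
$$h\Big(\sum u_j\Big)\le3r_n\|\alpha\|_p+3\|\beta\|_p .$$

The right hand side is a sublinear functional of $(\alpha,\beta)\in c_{00}(J_n)^2$, and non-negative combinations of flat families are flat families. Theorem 1.1 therefore provides numbers $\psi_j\ge0$, with $\sum_{j\in J_n}\psi_j^q\le r_n^q$, such that every flat family indexed by $J_n$ satisfies
$$h\Big(\sum_{j\in J_n}u_j\Big)\le3\sum_{j\in J_n}\psi_j\alpha_j+3\|\beta\|_p .\tag{4.1}$$

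Put $\nu_j=\psi_j^q$, so that $\sum_j\nu_j\le1$. Make $d$ independent draws, each of which yields $j$ with probability $\nu_j$ and yields nothing with the remaining probability. Let $I$ be the set of indices drawn, and put
$$Z=\operatorname{span}\{Q_mz_j:j\in I\}.$$
We write $\mathbb E_Z$ for expectation over these draws.

Now fix $x\in X_m$. By scaling $x$ and $y$ together, we may assume that $M=1$. Fix $0<\lambda<1$ and put
$$\Delta=1-\lambda^{N-m}\,\mathbb E_Z\operatorname{dist}(x,Z)\in[0,1].$$

**Step 2. A Markov chain.**

By a *labelled vector* we mean a vector of the first or second kind, together with the data which exhibit it as such. For each $\zeta\in B_{X_{n+1}}$, use (A3) to fix a finitely supported probability distribution on labelled vectors with mean $\lambda\zeta$. For $\zeta=0$ we use the vector of the first kind whose data are all zero.

Let $\varepsilon$ be a uniformly distributed sign and put $\Xi_N=x+\varepsilon y$. For $n=N-1,\dots,m$ we proceed as follows, using fresh randomness at each stage.

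- Draw a labelled vector $g_n$ from the distribution attached to $\Xi_{n+1}$.
- For $j\in J_n$, let $A_j$ be the event that $g_n=2w-f_j(w)z_j$ is of the second kind with index $j$. Put $\gamma_j=\mathbb P(A_j)$ and $\theta_j=\mathbb E[f_j(w)\mid A_j]$. On $A_j$, set $s_n=j$ and $\Xi_n'=\theta_jz_j$.
- If $g_n=\xi+\sum u_j$ is of the first kind, set $s_n=g_n$ and $\Xi_n'=\xi$.
- Set $\Xi_n=\Xi_n'/\|\Xi_n'\|$ with probability $\|\Xi_n'\|$, and $\Xi_n=0$ otherwise.

Quantities conditioned on a null event are taken to be zero. The sequence
$$\varepsilon,\ \Xi_N,\ g_{N-1},\ s_{N-1},\ \Xi_{N-1},\ \dots,\ g_m,\ s_m,\ \Xi_m$$
is a finite Markov chain, and it does not depend on $I$. Since $\Xi_n'=\mathbb E[Q_ng_n\mid s_n]$, downward induction gives
$$\mathbb Eg_n=\mathbb E\,\Xi_n=\lambda^{N-n}x.\tag{4.2}$$

Let
$$L_n=\mathbb P(\Xi_{n+1}\ne0,\ \Xi_n=0)=\mathbb E[1-\|\Xi_n'\|\,;\,\Xi_{n+1}\ne0].$$
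Once the chain reaches $0$ it stays there. Hence (4.2) gives
$$\sum_nL_n\le\mathbb P(\Xi_m=0)\le1-\lambda^{N-m}\|x\|\le\Delta.\tag{4.3}$$

Put $\eta_j=\gamma_j(1-|\theta_j|)$. A random variable with values in $[-1,1]$ and mean $\theta$ has mean absolute deviation at most $2(1-|\theta|)$. Therefore
$$\sum_{j\in J_n}\eta_j\le L_n,\qquad\mathbb E\|Q_ng_n-\Xi_n'\|\le2L_n.\tag{4.4}$$

Regard the data $u_j,\alpha_j,\beta_j$ of $g_n$ as random variables which vanish when $g_n$ is of the second kind. Denote their expectations by $\bar u_j,\bar\alpha_j,\bar\beta_j$. Then $\bar u_j$ is $(\bar\alpha_j,\bar\beta_j)$-flat at $z_j$. A vector of the first kind satisfies $\|\alpha\|_p^p\le2(1-\|\xi\|)$ and $\|\beta\|_p\le4(1-\|\xi\|)$, so
$$\sum_{j\in J_n}\bar\alpha_j^{\,p}\le2L_n,\qquad\|(\bar\beta_j)_{j\in J_n}\|_p\le4L_n.\tag{4.5}$$

**Step 3. A decomposition of $h(y)$.**

Fix $j\in J_n$ and put $a_j=\mathbb E[\varepsilon\mid A_j]$. On $A_j$, define
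$$b_j=\mathbb E[\varepsilon\mid g_n]-a_j,\qquad w^\circ=w-f_j(w)z_j .$$
Thus $|b_j|\le2$ and $\mathbb E[b_j;A_j]=0$. We write $|b_j|_r$ for the $L_r$ norm of $b_j$ with respect to $\mathbb P(\,\cdot\mid A_j)$.

The component of $g_n$ in $K_j$ is $u_j+2w^\circ\mathbf 1_{A_j}$. By (4.2) it has mean zero, so
$$2\,\mathbb E[w^\circ;A_j]=-\bar u_j.\tag{4.6}$$
It follows that the component of $\mathbb E[\varepsilon g_n]$ in $K_j$ is
$$U_j=\mathbb E[\varepsilon u_j]-a_j\bar u_j+2\,\mathbb E[b_jw^\circ;A_j].$$
We claim that
$$U_j\ \text{ is }\ \big(4\gamma_j|b_j|_p+4\bar\alpha_j,\ 8\eta_j+4\bar\beta_j\big)\text{-flat at }z_j.\tag{4.7}$$

The first two terms of $U_j$ are each $(\bar\alpha_j,\bar\beta_j)$-flat. To estimate the third, take $\varphi\in B_{E_j^*}$ and put $\kappa=1-|\varphi(z_j)|$. Choose a sign $\tau$ with $\tau\theta_j=|\theta_j|$. Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $\varphi(z_j)=\tau(1-\kappa)$.

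On $A_j$, put $\pi=1-\varphi(w)$ and $\rho=1-\tau f_j(w)$. Both take values in $[0,2]$. We have $\mathbb E[\rho;A_j]=\eta_j$ and
$$\varphi(w^\circ)=\kappa-\pi+(1-\kappa)\rho .$$
Taking expectations and using (4.6), we find that
$$\mathbb E[\pi;A_j]\le\gamma_j\kappa+\eta_j+\tfrac12|\varphi(\bar u_j)| .$$
We may therefore write $\pi=\pi_0+\pi_1$, where $\pi_0,\pi_1$ are non-negative multiples of $\pi$ and
$$\mathbb E[\pi_0;A_j]\le\gamma_j\kappa,\qquad\mathbb E[\pi_1;A_j]\le\eta_j+\tfrac12|\varphi(\bar u_j)|.$$
Since $\pi_0\le2$, Hölder's inequality gives $|\mathbb E[b_j\pi_0;A_j]|\le2\gamma_j|b_j|_p\,\kappa^{1/q}$. The constant $\kappa$ contributes nothing to $\mathbb E[b_j\varphi(w^\circ);A_j]$. For the terms $\pi_1$ and $\rho$ we use $|b_j|\le2$. Altogether,
$$|\mathbb E[b_j\varphi(w^\circ);A_j]|\le2\gamma_j|b_j|_p\,\kappa^{1/q}+4\eta_j+|\varphi(\bar u_j)| .$$
This proves (4.7).

Now put $H_n=\mathbb E[\varepsilon h(\Xi_n)]$. Then $H_N=h(y)$ and $H_m=0$. By the Markov property,
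$$\lambda H_{n+1}=\mathbb E[\varepsilon h(g_n)]=H_n+h\Big(\sum_{j\in J_n}U_j\Big)+\mathbb E\big[\varepsilon h(Q_ng_n-\Xi_n')\big].$$
By (4.1), (4.4), (4.5) and (4.7), this is at most
$$H_n+12\sum_{j\in J_n}\psi_j\big(\gamma_j|b_j|_p+\bar\alpha_j\big)+74L_n .$$
We iterate this inequality over $n$ and apply Hölder's inequality to $\sum\psi_j\bar\alpha_j$. Using (4.3), we obtain
$$\lambda^{N-m}h(y)\le12\,\Sigma+12(2\Delta)^{3/5}+74\Delta,\qquad\text{where }\Sigma=\sum_j\psi_j\gamma_j|b_j|_p.\tag{4.8}$$
It remains to estimate $\Sigma$.

**Step 4. Visits to the sampled indices.**

For a fixed value of $I$, let $W_n$ be the event that $A_j$ occurs for some $j\in I\cap(J_m\cup\dots\cup J_n)$. Put $W=W_{N-1}$ and
$$\omega_j=\mathbb P(W_n\mid A_j)\quad(j\in J_n),\qquad\Theta=\sum_j\gamma_j(1-\omega_j)\nu_j .$$
We claim that
$$\mathbb E_Z\,\mathbb P(W)\le3\Delta,\qquad\mathbb E_Z\,\Theta\le1/d.\tag{4.9}$$

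Choose $F_0\in B_{X_m^*}$ which vanishes on $Z$ and has $F_0(x)=\operatorname{dist}(x,Z)$, and put $F=F_0Q_m$. Let $O_n$ be the event that no $A_j$ with $j\in I\cap(J_n\cup\dots\cup J_{N-1})$ occurs. Thus $O_N$ is certain and $O_m$ is the complement of $W$. If $j\in I\cap J_n$, then $F(g_n)=0$ on $A_j$. Hence (4.4) gives
$$\lambda\,\mathbb E[F(\Xi_{n+1});O_{n+1}]=\mathbb E[F(Q_ng_n);O_n]\le\mathbb E[F(\Xi_n);O_n]+2L_n .$$
Iterating, we find that $\lambda^{N-m}\operatorname{dist}(x,Z)\le1-\mathbb P(W)+2\Delta$. Averaging over $I$ gives the first inequality in (4.9).

For the second, note that $\gamma_j(1-\omega_j)=\mathbb P(A_j\setminus W_n)$. Fix a trajectory of the chain. Let $j_1,\dots,j_k$ be the indices whose events occur, listed in order of increasing level, and put $c_i=\nu_{j_1}+\dots+\nu_{j_i}$. The set $I$ misses $\{j_1,\dots,j_i\}$ with probability $(1-c_i)^d$, and
$$\sum_i\nu_{j_i}(1-c_i)^d\le\int_0^1(1-c)^d\,dc\le\frac1d .$$
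Averaging over trajectories completes the proof of (4.9).

**Step 5. Two martingale inequalities.**

We show that, for every value of $I$,
$$\sum_j\gamma_j\omega_j|b_j|_2^2\le\mathbb P(W),\qquad\sum_j\gamma_j^2\omega_j^2|b_j|_1\le2\,\mathbb P(W)^2.\tag{4.10}$$

We need the following observation. Let $(Y_k)$ be a finite submartingale with values in $[0,c]$, and let $(D_k)$ be an increasing adapted sequence of events. Then
$$\sum_k\mathbb E[Y_{k+1}-Y_k;D_k]\le c\,\mathbb P\Big(\bigcup_kD_k\Big),$$
because the sum telescopes from the first time at which $D_k$ occurs. By the submartingale property, the inequality survives if we omit terms, or replace each $D_k$ on the left by a smaller event which is measurable at time $k$.

We now read the chain backwards. Let $\mathcal F_n$ be generated by $s_n$, $\Xi_n$ and all the variables of smaller index. Let $\mathcal G_n$ be generated by $\mathcal F_n$ and $g_n$. Then
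$$\mathcal F_m\subseteq\mathcal G_m\subseteq\mathcal F_{m+1}\subseteq\dots\subseteq\mathcal G_{N-1},$$
and $\mathcal F_n$ contains $W_n$ and the events $A_j$, $j\in J_n$.

Let $(\mu_k)$ be the martingale of conditional expectations of $\varepsilon$ along this filtration. By the Markov property, its values at $\mathcal F_n$ and $\mathcal G_n$ are $\mathbb E[\varepsilon\mid s_n]$ and $\mathbb E[\varepsilon\mid g_n]$. On $A_j$ it therefore moves from $a_j$ to $a_j+b_j$. Moreover, conditionally on $A_j$, the variable $b_j$ is independent of $\mathcal F_n$.

Apply the observation to $\mu_k^2$, using the event $W_n$ at both of the times $\mathcal F_n$ and $\mathcal G_n$. Keeping only the steps from $\mathcal F_n$ to $\mathcal G_n$ gives the first inequality in (4.10).

For the second, take an independent copy of the chain, indicated by primes. Apply the observation to $|\mu_k-\mu_k'|$ and the events $W_n\cap W_n'$. On $A_j\cap A_j'$ this submartingale moves from $0$ to $|b_j-b_j'|$. Since $b_j'$ has conditional mean zero, the conditional expectation of $|b_j-b_j'|$ is at least $|b_j|_1$. The events $A_j\cap A_j'\cap W_n\cap W_n'$, $j\in J_n$, are disjoint and have probabilities $\gamma_j^2\omega_j^2$. This proves the second inequality, which is a discrete form of Tanaka's local time estimate.

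The same arguments, with every $W_n$ replaced by the certain event, give
$$\sum_j\gamma_j|b_j|_2^2\le1,\qquad\sum_j\gamma_j^2|b_j|_1\le2.\tag{4.11}$$

**Step 6. Conclusion.**

We have $|b_j|_{5/3}\le|b_j|_1^{1/5}|b_j|_2^{4/5}$ and $\psi_j=\nu_j^{2/5}$. Hence
$$\psi_j\gamma_j|b_j|_p\le\big(\gamma_j^2|b_j|_1\big)^{1/5}\big(\gamma_j|b_j|_2^2\big)^{2/5}(\gamma_j\nu_j)^{1/5}\,\nu_j^{1/5}.$$
We fix $I$, split $\Sigma$ into two parts, and apply Hölder's inequality to each.

By (4.10), the indices with $\omega_j\ge1/2$ contribute at most
$$\big(8\,\mathbb P(W)^2\big)^{1/5}\big(2\,\mathbb P(W)\big)^{2/5}=2\,\mathbb P(W)^{4/5}.$$
Over the remaining indices we have $\sum\gamma_j\nu_j\le2\Theta$. By (4.11), they contribute at most $2\Theta^{1/5}$.

The number $\Sigma$ does not depend on $I$. Averaging over $I$ and using (4.9), we obtain
$$\Sigma\le2(3\Delta)^{4/5}+2d^{-1/5}.$$
We substitute this in (4.8). Since $\Delta\le1$, there is an absolute constant $C_0$ such that
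$$\lambda^{N-m}\|y\|\le C_0\Delta^{3/5}+C_0d^{-1/5}.$$
The distribution of $Z$ does not depend on $\lambda$, so we may let $\lambda\to1$. This proves the proposition. $\square$

## 5 Subspaces of the Space $\mathfrak X$

By Lemma 1.3, a subspace of small dimension cannot appreciably shorten a Gaussian vector $\Gamma$ for which $\|\Gamma\|_w$ is small. This allows us to iterate Proposition 4.1.

**Proposition 5.1.** *For every $k\in\mathbb N$ there is $s>0$ with the following property. Let $n_0<n_1<\dots<n_k$, and let $\Gamma_1,\dots,\Gamma_k$ be independent Gaussian vectors, with $\Gamma_i$ taking values in $X_{n_i}\cap\ker Q_{n_{i-1}}$. If $\mathbb E\|\Gamma_i\|=1$ and $\|\Gamma_i\|_w\le s$ for all $i$, then*
$$\mathbb E\|\Gamma_1+\dots+\Gamma_k\|\ge\frac{k^{3/5}}{4C_0}.$$

*Proof.* Put $S_i=\Gamma_1+\dots+\Gamma_i$ and $R_i=\mathbb E\|S_i\|$. Then $1=R_1\le\dots\le R_k\le k$ and $\|S_i\|_w\le s\sqrt k$. Choose $d\in\mathbb N$ and $0<\eta\le1$ such that
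$$C_0(k+1)d^{-1/5}\le\tfrac12,\qquad2\eta\,(2k)^{2/3}\le\tfrac12(2C_0)^{-5/3}.$$
Then choose $s$ so small that Lemma 1.3 applies to every $S_i$, with these $d,\eta$ and with $R=k$.

Let $i<k$. Fix a value $y$ of $\Gamma_{i+1}$ and put $R(y)=\mathbb E\|S_i+y\|$. Apply Proposition 4.1 with $m=n_i$ and $x=S_i$. The random subspace does not depend on $x$, so we may integrate over $S_i$ and apply Lemma 1.3 to each value of $Z$. By Hölder's inequality,
$$\|y\|\le C_0\big(R(y)+\eta\big)^{2/5}\big(R(y)-R_i+2\eta\big)^{3/5}+C_0\big(R(y)+\eta\big)d^{-1/5}.$$
Integrating over $y$ and using Hölder's inequality again, we find that
$$\tfrac12\le C_0(2R_{i+1})^{2/5}(R_{i+1}-R_i+2\eta)^{3/5}.$$
By the choice of $\eta$, it follows that
$$R_{i+1}^{5/3}-R_i^{5/3}\ge R_{i+1}^{2/3}(R_{i+1}-R_i)\ge(4C_0)^{-5/3}.$$
Summing over $i$ gives the result. $\square$

*Proof of Theorem 2.1.* Only property (3) remains. Let $Y$ be as in that statement, and suppose for a contradiction that $Y$ is totally incomparable with $X_0$.

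The space $Y$ contains neither $\ell_1$ nor $\ell_{5/3}$. By Lemma 1.2, Proposition 3.9 and induction, it is totally incomparable with the completion of every $X_n$. Hence every $Q_n$ is strictly singular on $Y$. A gliding hump argument gives integers $n_0<n_1<\cdots$ and a normalised sequence
$$x_i\in X_{n_i}\cap\ker Q_{n_{i-1}}$$
which is equivalent to a basic sequence in $Y$. We consider the two cases in turn.

*Case 1: $Y$ has type $r>5/3$.* Fix $k$. For any $n$, Dvoretzky's theorem provides $k$ subspaces of dimension $n$ which are $2$-isomorphic to $\ell_2^n$ and are supported on successive finite parts of $(x_i)$. Take independent standard Gaussian vectors in these Euclidean spaces, and rescale them so that $\mathbb E\|\Gamma_i\|=1$.

Then $\|\Gamma_i\|_w=O(n^{-1/2})$, so Proposition 5.1 applies when $n$ is large. On the other hand, the $\Gamma_i$ are symmetric, and their second moments are bounded by an absolute constant. The type inequality therefore gives
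$$\mathbb E\|\Gamma_1+\dots+\Gamma_k\|\le Bk^{1/r},$$
where $B$ is independent of $k$ and $n$. Since $1/r<3/5$, this is a contradiction for large $k$.

*Case 2: $Y$ is isomorphic to $c_0$.* After passing to a block basis, we may assume that $(x_i)$ is equivalent to the unit vector basis of $c_0$. Take $k$ successive sets of $n$ indices, where $n\ge k\ge2$. Let $\Gamma_i$ be the Gaussian sum over the $i$th set, rescaled so that $\mathbb E\|\Gamma_i\|=1$.

The expected maximum modulus of $n$ independent standard normal variables is of order $\sqrt{\log n}$. Hence $\|\Gamma_i\|_w=O\big((\log n)^{-1/2}\big)$, while $\mathbb E\|\Gamma_1+\dots+\Gamma_k\|$ is bounded independently of $k$ and $n$. Taking first $k$ and then $n$ large, we again contradict Proposition 5.1. $\square$

## 6 Concluding Remarks

The theorem does not decide Mazur's problem. It shows that almost transitivity alone cannot supply an infinite dimensional Hilbertian subspace. Our construction gives only approximate transitivity, because we perturb each pair of vectors in order to secure (3.3). An ultrapower of $\mathfrak X$ along a free ultrafilter on $\mathbb N$ is transitive, but it contains $\ell_2$. We do not know whether every infinite dimensional transitive Banach space, separable or not, contains $\ell_2$.

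The space $\mathfrak X$ contains $\ell_1$, so our example also leaves open whether an infinite dimensional *superreflexive* almost transitive space must contain $\ell_2$.

Finally, we have worked with real scalars, and these are used in an essential way in (4.4) and in Step 3 of Section 4. We have not obtained a complex example.
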